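\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{ppp}{Proposition}[section]
\newtheorem{lll}{Lemma}[section]
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{Birational maps of threefolds\\ with a pencil of cubic surfaces:\\
a proof by contracting lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Pukhlikov's theorem that a smooth threefold fibered
into cubic surfaces over the projective line, with general singular fibers and
satisfying the $K^2$-condition, carries no other pencil of rational surfaces.
The staircase of blow ups of the original proof is replaced by one contraction,
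performed in an analytic neighborhood of a line.
\end{abstract}

\section*{Introduction}

V.A.~Iskovskikh conjectured [6] that a sufficiently twisted pencil of Del Pezzo
surfaces of degree at most 3 on a smooth threefold is the only pencil of
rational surfaces on that threefold. For cubic surfaces this was proved by
A.V.~Pukhlikov [11] (see also [12]), under a condition of general position on
the singular fibers. This paper gives a simpler proof of his theorem.

The hard case is that of a maximal singularity whose centre lies on a line $L$
in a fiber. The line may occur in the self-intersection of the linear system
with a large coefficient, and then the usual estimates give no contradiction.
In [11] this is overcome by the \emph{staircase}, a tower of blow ups of curves
over $L$ whose length depends on the singularity. The self-intersection is
followed up the tower, and three positions of the centre at the top are
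examined, for two kinds of lines. A.~Corti [3, Theorem 3.12 and \S5] shortened
the arguments in the situations where no staircase is needed. As far as I know,
the staircase has remained the only approach to the hard case. It is also used,
together with Corti's inequality, for the analogous case in degree 2 by
H.~Abban and I.~Krylov [1].

We contract the line instead of blowing it up. The small deformations of $L$
sweep out a smooth analytic surface, and in a neighborhood of $L$ this surface
can be blown down to a smooth curve. The contraction preserves the Noether-Fano
inequality and removes $L$ from the self-intersection. It raises the bound for
the multiplicity of the horizontal part of the self-intersection from $3n^2$ to
$4n^2$, which is exactly what the classical technique of counting multiplicities
allows. So one and the same estimate applies before and after the contraction,
and the theorem follows by adding three instances of it. Lines through a double
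point of a fiber are contracted like all the others, and maximal curves in
fibers need not be excluded beforehand.

Section 1 describes the varieties. Section 2 states the theorem and reduces it
to two propositions; this reduction is Pukhlikov's [11,12]. Section 3 is the
classical untwisting of Segre and Manin [9]. Section 4 gives a short proof of
the estimate just mentioned, which is due to Pukhlikov [12,13], goes back to
Iskovskikh and Manin [7], and is a form of Corti's inequality. The new part
consists of the contraction (Section 5) and of an elementary inequality for
curves on a cubic surface (Section 6), which replaces the case analysis of
[11, Section 4] and draws on the same geometry. On a single Del Pezzo surface,
blowing down lines is a familiar device in the study of log canonical
thresholds; compare [2].

No statement of [3] or [11--13] is used without proof. Apart from textbook
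material, we rely on two general theorems on complex manifolds, those of Kodaira
and of Fujiki and Nakano. They are stated in Section 5.

\section{Threefolds with a pencil of cubic surfaces}

Let $V$ be a smooth complex projective threefold and $\pi:V\to\PP^1$ a morphism
whose fibers $F_t$ are irreducible reduced cubic surfaces, embedded in $\PP^3$
by $-K_V$. We assume that the generic fiber $F_\eta$ has Picard group
$\ZZ K_{F_\eta}$, so that $\Pic V=\ZZ K_V\oplus\ZZ F$, where $F$ is a fiber.

An irreducible curve $C\subset V$ is \emph{vertical} if it lies in a fiber, and
\emph{horizontal} otherwise. A vertical curve has degree $\deg C=(-K_V\cdot C)$.
Its numerical class is $(\deg C)f$, where $f$ is the class of a line in a fiber.
We impose the two hypotheses of [11].

\medskip
\textbf{The $K^2$-condition.} There is no integer $M$ for which the class
$MK_V^2-f$ is effective.

\medskip
\textbf{General position.} Each fiber has at most one singular point, and this
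is an ordinary double point. (In [11] it is also specified that six lines pass
through this point. We do not use this.)

\medskip
Let $L$ be a line in a fiber $F$. For an irreducible curve $C\neq L$ on $V$, let
$\lambda_L(C)$ be the degree of the divisor which the ideal of $L$ cuts out on
the normalization of $C$. This is the intersection index of [11]. Put
$\lambda_L(L)=0$, and extend $\lambda_L$ to 1-cycles by linearity.

\begin{ppp}\label{index}
Let $C$ be an irreducible curve. If $C\not\subset F$, then
$\lambda_L(C)\leq(C\cdot F)$. If $C\subset F$, then $\lambda_L(C)\leq\deg C$.
\end{ppp}

\textbf{Proof.} The ideal of $L$ contains the local equations of $F$, which gives
the first claim. For the second we may assume $C\neq L$, and use instead a plane
which contains $L$ but not $C$. Q.E.D.

\begin{ppp}\label{normal}
Every line $L$ in a fiber has normal bundle
$\NN_{L/V}\cong\OO_L\oplus\OO_L(-1)$.
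\end{ppp}

\textbf{Proof.} The bundle has degree $(-K_V\cdot L)-2=-1$. Let $u$ be a local
parameter on the base which vanishes on the fiber $F\supset L$. The map
$du:\NN_{L/V}\to\OO_L$ is surjective at the smooth points of $F$. At an ordinary
double point of $F$ the partial derivatives of $u$ generate the maximal ideal.
So the image of $du$ is $\OO_L$ or $\OO_L(-1)$, and its kernel is $\OO_L(-1)$ or
$\OO_L$, respectively. Both extensions split, since $H^1(\OO_L(\pm1))=0$. Q.E.D.

\medskip
The condition of general position is used nowhere else.

\section{Statement of the theorem. Start of the proof}

Let $V$ be as in Section 1. Let $V'$ be a projective threefold and
$\pi':V'\to\PP^1$ a morphism whose general fiber $F'$ is an irreducible surface
of negative Kodaira dimension, for instance a rational surface.

\medskip
\textbf{Theorem} (Pukhlikov). \emph{For every birational map
$\chi:V\dashrightarrow V'$ there is an automorphism $\alpha$ of $\PP^1$ such
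that $\pi'\circ\chi=\alpha\circ\pi$.}

\medskip
\textbf{Corollary.} \emph{The only pencil of rational surfaces on $V$ is $|F|$.
The variety $V$ is neither rational nor birational to a conic bundle. There is
an exact sequence $1\to\Bir F_\eta\to\Bir V\to\Aut\PP^1$.}

\medskip
Indeed, any pencil becomes a morphism once its base locus is resolved, and both
$\PP^3$ and conic bundles carry infinitely many pencils of ruled surfaces. For
the last claim take $V'=V$.

\subsection*{Start of the proof}

Let $\Sigma\subset|-nK_V+lF|$ be the pencil without fixed components which
defines the map $\pi'\circ\chi$. Its general member $D$ is irreducible and
birational to $F'$. Clearly $n\geq0$. If $n=0$, then $D$ is a fiber, so
$\Sigma=|F|$ and the theorem holds. Assume from now on that $n\geq1$.

The group $\Bir F_\eta\subset\Bir V$ preserves the pencil $|F|$. So replacing
$\chi$ by $\chi\circ\tau$ with $\tau\in\Bir F_\eta$ keeps $n$ positive. We choose
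$\tau$ so that \emph{$n$ is minimal}.

Let $Z=D_1\bullet D_2$ be the intersection cycle of two distinct members of
$\Sigma$. Since $\Sigma$ is a pencil, $Z$ does not depend on their choice, and we
always take them general. Write
$$
Z=Z^h+\sum_{t\in\PP^1}Z_t,
$$
where $Z^h$ is horizontal and $Z_t$ is supported in $F_t$. Numerically,
\begin{equation}\label{class}
Z\equiv n^2K_V^2+6nlf,\qquad (Z^h\cdot F)=3n^2 .
\end{equation}

\subsection*{Resolution of a valuation}

Let $X$ be a smooth threefold, algebraic or complex analytic, and
$\varphi:Y\to X$ a proper modification with $Y$ smooth. Let $E\subset Y$ be a
compact prime divisor whose \emph{centre} $\varphi(E)$ is a point or a curve. We
call $E$ an \emph{exceptional divisor over} $X$. For a divisor $G$ on $X$, let
$\nu(G)=\nu_E(G)$ be the coefficient of $E$ in $\varphi^*G$. Let $a(E,X)\geq0$ be
the discrepancy, that is, the order of the Jacobian of $\varphi$ along $E$.

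Starting from $X_0=X$, let $X_i\to X_{i-1}$ be the blow up of the centre
$B_{i-1}$ of $E$ on $X_{i-1}$, and let $E_i\subset X_i$ be its exceptional
divisor. The next centre $B_i$ lies in $E_i$ and dominates $B_{i-1}$. So once a
centre is a curve, no later centre is a point. Only the general points of such
curves matter, and we delete their singular points before blowing up. Put
$$
p_i=\nu(E_i)\geq1,\qquad \delta_i=\operatorname{codim}B_{i-1}-1\in\{1,2\}.
$$
Since $a(E,X_{i-1})=a(E,X_i)+p_i\delta_i$, the process stops. Thus $B_k=E_k$ for
some $k$, and $Y\dashrightarrow X_k$ is a local isomorphism at the general point
of $E$.

For an effective divisor or 1-cycle $C$ on $X$, let $C^i$ be its strict
transform on $X_i$ (a component which is blown up is discarded), and put
$$
m_i(C)=\mult_{B_{i-1}}C^{i-1}.
$$
The multiplicity of a 1-cycle along a curve means the coefficient of that curve.
We have $m_1(C)\geq\dots\geq m_k(C)$, and for an effective divisor $G$
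\begin{equation}\label{tower}
\nu(G)=\sum_{i=1}^kp_im_i(G),\qquad a(E,X)=\sum_{i=1}^kp_i\delta_i .
\end{equation}

\subsection*{Reduction to two propositions}

For an exceptional divisor $E$ over $V$ and a general $D\in\Sigma$, put
$$
e(E)=\nu_E(D)-n\,a(E,V).
$$
If $e(E)>0$, then $E$ is called a \emph{maximal singularity}.

\begin{ppp}\label{hor}
If the centre of $E$ is a horizontal curve, then $e(E)\leq0$.
\end{ppp}

\begin{ppp}\label{ver}
If the centre of $E$ is a point or a curve in the fiber $F_t$, then
$$
\deg Z_t\geq\frac{6n\,e(E)}{\nu_E(F_t)} .
$$
\end{ppp}

The first proposition is proved in Section 3, and the second in Sections 4--6.

\medskip
\textbf{Proof of the theorem.} Put $b=\sum_t\deg Z_t$. By (\ref{class}),
$$
n^2K_V^2-f\equiv Z^h+(b-6nl-1)f,
$$
so the $K^2$-condition gives $b\leq6nl$. Hence, for any fiber $F$, the
$\QQ$-divisor
$$
\Delta=\frac1{6n}\Bigl(\sum_t(\deg Z_t)F_t+(6nl-b)F\Bigr)
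\sim_{\QQ}lF\sim D+nK_V
$$
is effective. By the two propositions, $\nu_E(\Delta)\geq e(E)$ for every
exceptional divisor $E$ over $V$.

Let $\varphi:Y\to V$ be a resolution of the base locus of $\Sigma$, and let
$\widetilde D$ be the strict transform of a general $D$. Then
$$
\widetilde D+nK_Y\sim_{\QQ}\varphi^*\Delta-\sum_Ee(E)E,
$$
the sum being over the exceptional divisors of $\varphi$. The right-hand side is
effective and does not depend on $D$. The surface $\widetilde D$ is a general
fiber of a morphism $Y\to\PP^1$. So it is smooth, has trivial normal bundle, and
is not a component of the right-hand side. Restricting to $\widetilde D$, we
find that a positive multiple of $K_{\widetilde D}$ is effective. This is
impossible, because $\widetilde D$ is birational to $F'$. Q.E.D.

\section{Horizontal maximal curves}

We prove Proposition \ref{hor}. Suppose that the centre $B$ of $E$ is a
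horizontal curve and that $e(E)>0$. All the $\delta_i$ are equal to 1, so
(\ref{tower}) gives $e(E)=\sum p_i(m_i(D)-n)$. Hence $m=m_1(D)=\mult_BD>n$.

The curve $B$ is a closed point of $F_\eta$, of some degree $d$. Let $S$ be the
blow up of $F_\eta$ at this point, $A$ the exceptional divisor, and $H$ the
pull-back of $-K_{F_\eta}$. The strict transform of $\Sigma$ on $S$ has no fixed
components, so its class $P=nH-mA$ is nef. From $P^2=3n^2-dm^2\geq0$ we get
$d\leq2$. The class
$$
-K_S=H-A=\frac1mP+\Bigl(1-\frac nm\Bigr)H
$$
is positive on the components of $A$ by the first expression, and on all other
curves by the second. Its square is $3-d>0$. So $S$ is a Del Pezzo surface of
degree 2 or 1.

Let $\tau$ be the Geiser or the Bertini involution of $S$, respectively. It is
defined over the ground field, fixes $K_S$, and acts as $-1$ on $K_S^\perp$ (see
[4, Chapter 8]). Therefore
$$
\tau^*P=2\,\frac{3n-dm}{3-d}\,(H-A)-P .
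$$
Since $m>n$, the coefficient of $H$ in $\tau^*P$ is smaller than $n$. This
coefficient is the number $n$ attached to $\chi\circ\tau$, which contradicts the
minimality of $n$. Q.E.D.

\section{Singularities in a fiber I.\protect\\ Counting multiplicities}

Let $E$ be an exceptional divisor over a smooth threefold $X$, algebraic or
analytic, with the notation of Section 2. By analogy with (\ref{tower}), define
the \emph{weight} of an effective 1-cycle $C$ on $X$ as
$$
w_X(C)=\sum_{i=1}^kp_im_i(C).
$$

\begin{lll}\label{surface}
If $C$ lies in the support of an effective divisor $G$, then
$$
w_X(C)\leq\nu(G)\mult_{B_0}C .
$$
\end{lll}

\textbf{Proof.} If $m_i(C)>0$, then $B_{i-1}$ lies on $G^{i-1}$, so that
$m_i(G)\geq1$. Hence $m_i(C)\leq m_1(C)m_i(G)$ for all $i$. Now apply
(\ref{tower}). Q.E.D.

\begin{lll}\label{noether}
If $D_1,D_2$ are effective divisors on $X$ without common components, then
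$$
w_X(D_1\bullet D_2)\geq\sum_{i=1}^kp_i\,m_i(D_1)\,m_i(D_2).
$$
\end{lll}

\textbf{Proof.} Put $C=D_1\bullet D_2$ and $d=m_1(C)-m_1(D_1)m_1(D_2)$. On $X_1$
we have
$$
D_1^1\bullet D_2^1=C^1+Q,
$$
where $Q$ is an effective 1-cycle supported in $E_1$. If $B_0$ is a point,
intersecting this equality with $E_1$ shows that $Q$ has degree $d$ in
$E_1\cong\PP^2$. If $B_0$ is a curve, Noether's formula for intersection numbers,
on a surface transversal to $B_0$ at a general point, shows that $Q$ has degree
$d$ over $B_0$. In both cases $d\geq0$, which proves the lemma for $k=1$.

Let $k\geq2$. Since $B_1$ dominates $B_0$, in both cases $\mult_{B_1}Q\leq d$.
Lemma \ref{surface}, applied on $X_1$ with $G=E_1$, gives $w_{X_1}(Q)\leq p_1d$.
Therefore
$$
w_X(C)=p_1m_1(C)+w_{X_1}(C^1)\geq p_1m_1(D_1)m_1(D_2)+w_{X_1}(C^1+Q),
$$
and we conclude by induction on $k$. Q.E.D.

\begin{ppp}\label{local}
Let $D_1,D_2$ be general members of a pencil without fixed components on $X$.
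Let $n>0$, and put $e=\nu(D_1)-n\,a(E,X)$. Suppose that
$D_1\bullet D_2=Z'+Z''$, where $Z'$ and $Z''$ are effective, and that either
$B_0$ is a point with $\mult_{B_0}Z'\leq4n^2$, or $B_0$ is a curve which is not
a component of $Z'$. Then
$$
w_X(Z'')\geq4ne .
$$
\end{ppp}

\textbf{Proof.} By generality $m_i(D_1)=m_i(D_2)$; call this number $\nu_i$. We
claim that $m_i(Z')\leq4n^2(\delta_i-1)$ for all $i$. If $B_{i-1}$ is a point,
then so is $B_0$, and $m_i(Z')\leq m_1(Z')\leq4n^2$. If $B_{i-1}$ is a curve,
then $m_i(Z')=0$: for $i=1$ by hypothesis, and for $i\geq2$ because a strict
transform has no component in $E_{i-1}$. Now Lemma \ref{noether} and
(\ref{tower}) give
\begin{align*}
w_X(Z'')&\geq\sum p_i\bigl(\nu_i^2-4n^2(\delta_i-1)\bigr)\\
&=\sum p_i(\nu_i-2n)^2+4n\sum p_i(\nu_i-n\delta_i)\geq4ne .
\end{align*}
Q.E.D.

\subsection*{The first estimate}

For the rest of the paper, fix $E$ and $t$ as in Proposition \ref{ver}. Write
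$F=F_t$, $\nu=\nu_E$, $e=e(E)$, and let $B\subset F$ be the centre of $E$ on $V$.
For an effective 1-cycle $C$ in $F$ put $\mu(C)=w_V(C)/\nu(F)$. This function is
additive, and by Lemma \ref{surface}
\begin{equation}\label{mu}
\mu(C)\leq\mult_BC .
\end{equation}

The cycle $Z'=Z-Z_t$ has no component in $F$, and its multiplicity at any point
of $F$ is at most $(Z'\cdot F)=3n^2$. So Proposition \ref{local} applies on $V$
with $Z''=Z_t$, and gives
\begin{equation}\label{first}
\mu(Z_t)\geq\frac{4ne}{\nu(F)} .
\end{equation}

\section{Singularities in a fiber II.\protect\\ Contraction of a line}

We use the following two classical results.

\medskip
\textbf{Kodaira's theorem} [8]. \emph{Let $L$ be a compact submanifold of a
complex manifold, whose normal bundle $\NN$ satisfies $H^1(L,\NN)=0$. Then $L$ is
a member of an analytic family of compact submanifolds over a smooth base, such
that the characteristic map from the tangent space of the base at $L$ to
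$H^0(L,\NN)$ is an isomorphism.}

\medskip
\textbf{The Fujiki-Nakano theorem} [5,10]. \emph{Let $R$ be a closed smooth
surface in a three-dimensional complex manifold $U$. Suppose that $R$ is a
$\PP^1$-bundle over a smooth curve $\Gamma$, and that $\OO_U(R)$ has degree $-1$
on its fibers. Then $U$ is the blow up of a complex manifold along a closed
submanifold isomorphic to $\Gamma$, with exceptional divisor $R\to\Gamma$.}

\begin{ppp}\label{contr}
Let $L\subset F$ be a line. There are a neighborhood $U$ of $L$ in $V$, in the
classical topology, and a map $\rho:U\to W$ which is the blow up of a complex
manifold $W$ along a smooth connected curve $\Gamma$, such that
$L=\rho^{-1}(o)$ for a point $o\in\Gamma$.
\end{ppp}

\textbf{Proof.} By Proposition \ref{normal}, $H^1(\NN_{L/V})=0$, and
$H^0(\NN_{L/V})$ is spanned by a nowhere vanishing section. Kodaira's theorem
gives a family of curves $\PP^1\times\Gamma\to V$ over a disc $\Gamma$, with
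central member $L$, whose derivative in the direction of $\Gamma$ induces this
section. The map is thus an immersion at every point of the central fiber, and
it is injective on this compact fiber. After shrinking $\Gamma$ it is an
embedding. Its image $R$ is a closed smooth surface in some open set
$U\subset V$. The normal bundle of $L$ in $R$ is trivial, so
$$
(R\cdot L)=\deg\NN_{L/V}=-1,
$$
and the same then holds for every fiber of $R\to\Gamma$. Apply the Fujiki-Nakano
theorem. Q.E.D.

\subsection*{The second estimate}

\begin{ppp}\label{secondprop}
For every line $L\subset F$ which contains the centre $B$,
\begin{equation}\label{second}
\lambda_L(Z_t)\geq\frac{4ne}{\nu(F)} .
\end{equation}
\end{ppp}

\textbf{Proof.} Take $\rho:U\to W$ as above, with exceptional divisor $R$, and
restrict all divisors and cycles to $U$. Since $B\subset L$, the divisor $E$ is
exceptional over $W$, with centre $o$. We shall apply Proposition \ref{local}
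on $W$.

\emph{The number $e$ does not change.} For a divisor $G$ on $V$ put
$\overline G=\rho_*G$. Intersecting with $L$ shows that
$\rho^*\overline G=G+(G\cdot L)R$. Thus
$$
\rho^*\overline D=D+nR,\qquad\rho^*\overline F=F,\qquad K_U=\rho^*K_W+R .
$$
It follows that $\nu(\overline F)=\nu(F)$ and
$$
\nu(\overline D)-n\,a(E,W)=\nu(D)+n\nu(R)-n\bigl(a(E,V)+\nu(R)\bigr)=e .
$$

\emph{The self-intersection.} The divisors $\overline D$ form a pencil without
fixed components on $W$. A general $D_2$ does not contain $R$, and
$R\bullet D_2$ has degree $(D_2\cdot L)=n$ over $\Gamma$. By the projection
formula,
$$
\overline D_1\bullet\overline D_2=\rho_*\bigl((D_1+nR)\bullet D_2\bigr)
=\rho_*Z+n^2\Gamma=Z'+Z'',
$$
where now $Z'=\rho_*(Z-Z_t)+n^2\Gamma$ and $Z''=\rho_*Z_t$.

\emph{The multiplicities at $o$.} The maximal ideal of $o$ generates the ideal
of $L$ on $U$. Hence $\mult_o\rho_*C=\lambda_L(C)$ for every irreducible curve
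$C\subset V$; for $C=L$ both sides vanish. By Proposition \ref{index} and
(\ref{class}),
$$
\mult_oZ'=\lambda_L(Z-Z_t)+n^2\leq3n^2+n^2=4n^2 .
$$

So Proposition \ref{local} applies. The cycle $Z''$ is supported in
$\overline F$, and Lemma \ref{surface} gives
$$
4ne\leq w_W(Z'')\leq\nu(\overline F)\mult_oZ''=\nu(F)\,\lambda_L(Z_t).
$$
Q.E.D.

\medskip
\textbf{Remark.} The curves blown up in the staircase of [11] are the copies of
$L$ on the successive strict transforms of $R$. Proposition \ref{secondprop}
takes the place of Sections 5 and 6 of that paper.

\section{Singularities in a fiber III.\protect\\ End of the proof}

It remains to compare the left-hand sides of (\ref{first}) and (\ref{second})
with the degree. The pencil $\Sigma$ plays no part in this comparison.

\begin{ppp}\label{three}
There are lines $L_1,\dots,L_r\subset F$ containing $B$, with $0\leq r\leq3$,
such that every irreducible curve $C\subset F$ satisfies
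\begin{equation}\label{sum}
(3-r)\,\mu(C)+\sum_{j=1}^r\lambda_{L_j}(C)\leq2\deg C .
\end{equation}
\end{ppp}

\textbf{Proof.} Write $d=\deg C$. There are two cases.

\subsection*{Case 1: $B=x$ is a smooth point of $F$}

Let $L_1,\dots,L_r$ be all the lines on $F$ through $x$. They are components of
the plane cubic $T$ cut out on $F$ by the tangent plane at $x$, so $r\leq3$.
Recall that $\mu(C)\leq\mult_xC$ by (\ref{mu}), and that
$\lambda_{L_j}(C)\leq d$ by Proposition \ref{index}.

If $C$ is one of the $L_j$, the left-hand side of (\ref{sum}) is at most
$(3-r)+(r-1)=2$.

If $C$ is any other component of $T$, then $d\leq3-r$. Also $\mult_xC\leq d-1$,
because $C$ is not a line through $x$. The left-hand side is at most
$$
(3-r)(d-1)+rd=3d-(3-r)\leq2d .
$$

Finally, let $C\not\subset T$, so that $(C\cdot T)=d$. Since $T$ is singular at
$x$, we have $\mult_xC\leq d/2$. At every point of $F$, a local equation of $T$
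lies in the product of the ideals of the lines $L_j$ in $\OO_F$. This holds at
$x$ because $F$ is smooth there, and elsewhere because the lines meet only at
$x$. Hence $\sum_j\lambda_{L_j}(C)\leq d$. So the left-hand side is at most
$3d/2$ if $r=0$, and at most $(3-r)d/2+d\leq2d$ if $r\geq1$.

\subsection*{Case 2: $B$ is a curve or a singular point of $F$}

We claim that \emph{$\mu(C)\leq d/2$ for all irreducible curves $C\subset F$,
with the possible exception of one line $L\supset B$.}

If $B$ is a curve, this follows from (\ref{mu}), which gives $\mu(C)=0$ for
$C\neq B$ and $\mu(B)\leq1$.

Let $B=x$ be a singular point of $F$, and consider the resolution of $E$ on $V$.
By (\ref{tower}) it suffices to show that
$$
m_i(C)\leq\frac d2\,m_i(F)\quad\text{for all }i .
$$
For $i=1$ this holds because $m_1(C)\leq d$ and $m_1(F)\geq2$. If $B_1$ is not a
point, then $m_i(C)=0$ for all $i\geq2$. Suppose that $B_1$ is a point. It is a
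direction in the Zariski tangent space $T_xV=T_xF=T_x\PP^3$, and so it determines
a line $L\subset\PP^3$ through $x$. For $C\neq L$, choose a plane which contains
$L$ but not $C$. Its strict transform on the blow up of $\PP^3$ at $x$ passes
through $B_1$, so
$$
d\geq m_1(C)+m_2(C)\geq2m_i(C)\quad\text{for }i\geq2 .
$$
Since $m_i(C)>0$ implies $m_i(F)\geq1$, the claim follows.

If no curve is an exception, take $r=0$. Otherwise take $r=1$ and $L_1=L$. Then
the left-hand side of (\ref{sum}) is at most $d+d$ for $C\neq L$, and it equals
$2\mu(L)\leq2$ for $C=L$. Q.E.D.

\subsection*{Proof of Proposition \ref{ver}}

By linearity, (\ref{sum}) holds for the effective cycle $Z_t$. Together with
(\ref{first}) and (\ref{second}) it gives
$$
2\deg Z_t\geq(3-r)\,\frac{4ne}{\nu(F)}+r\,\frac{4ne}{\nu(F)}
=\frac{12ne}{\nu(F)} .
$$
This proves Proposition \ref{ver}, and with it the theorem. Q.E.D.

\bigskip
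\centerline{\large\bfseries References}
\medskip

1. Abban H. and Krylov I., Birational rigidity of orbifold degree 2 del Pezzo
fibrations, Nagoya Math. J., V. 248, 2022; arXiv:1710.05328.

2. Cheltsov I., Park J. and Won J., Affine cones over smooth cubic surfaces,
J. Eur. Math. Soc., V. 18, 2016; arXiv:1303.2648.

3. Corti A., Singularities of linear systems and 3-fold birational geometry, in:
Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser.,
V. 281, 2000, 259--312.

4. Dolgachev I.V., Classical algebraic geometry: a modern view, Cambridge Univ.
Press, 2012.

5. Fujiki A. and Nakano S., Supplement to ``On the inverse of monoidal
transformation'', Publ. Res. Inst. Math. Sci., V. 7, 1971/72, 637--644.

6. Iskovskikh V.A., On the rationality problem for three-dimensional algebraic
varieties fibered into Del Pezzo surfaces, Proc. Steklov Inst. Math., V. 208,
1995, 113--122.

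7. Iskovskikh V.A. and Manin Yu.I., Three-dimensional quartics and
counterexamples to the L\"uroth problem, Mat. Sb., V. 86, 1971, 140--166.

8. Kodaira K., A theorem of completeness of characteristic systems for analytic
families of compact submanifolds of complex manifolds, Ann. of Math., V. 75,
1962, 146--162.

9. Manin Yu.I., Cubic forms: algebra, geometry, arithmetic, North-Holland,
Amsterdam, 1986.

10. Nakano S., On the inverse of monoidal transformation, Publ. Res. Inst. Math.
Sci., V. 6, 1970/71, 483--502.

11. Pukhlikov A.V., Birational automorphisms of algebraic varieties with a pencil
of cubic surfaces, 1996, arXiv:alg-geom/9611009.

12. Pukhlikov A.V., Birational automorphisms of algebraic threefolds with a
pencil of Del Pezzo surfaces, Izv. Math., V. 62, 1998, No. 1, 115--155.

13. Pukhlikov A.V., Essentials of the method of maximal singularities, in:
Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser.,
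V. 281, 2000, 73--100.

\end{document}
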